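\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}

\title{Galois coverings of the line and very general abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study abelian varieties dominated by the Jacobian of a covering of the projective line with prescribed monodromy. Our main result is that a Galois covering whose Jacobian dominates a very general abelian variety $A$ of dimension $g$ has degree at least $2^{(1-o(1))g}$. Hence the quotient of a power of $A$ by a finite group of smaller order contains no rational curve. For coverings which are not Galois we show that the degree is superpolynomial in $g$ unless the monodromy involves a large alternating group.

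We then turn to subvarieties of $\mathcal A_g$. A Hodge generic subvariety whose very general member is dominated by the Jacobian of a Galois covering with group $G$ has dimension $O(g\log |G|)$. This is a counterpart, for all finite groups, of a theorem of Naranjo and Pirola on hyperelliptic Jacobians.
\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Every abelian variety is dominated by a Jacobian, and every curve is dominated by a Galois covering of $\PP^1$. So to an abelian variety $A$ one can attach the least order of a group $G$ acting on a curve $C$ in such a way that $C/G\cong \PP^1$ and $JC$ dominates $A$. This number is $2$ exactly when $A$ is dominated by a hyperelliptic Jacobian. Pirola proved in \cite{Pi} that this does not happen for a very general $A$ of dimension $g\ge 3$, that is, the Kummer variety of $A$ has no rational curves. Naranjo and Pirola made the result quantitative: a subvariety of the moduli space $\mathcal A_g$ of principally polarized abelian varieties (ppav) whose very general member is dominated by a hyperelliptic Jacobian has dimension at most $2g-1$ (see \cite[Theorem 1.4]{NP}). They asked what happens for coverings of higher degree.

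Groups of higher order appear as soon as the Kummer variety is replaced by a quotient $A^n/G$. Such quotients were studied by Koll\'ar and Larsen in \cite{KL}, and Im and Larsen constructed rational curves on many of them in \cite{IL1}. In the survey \cite{IL2} Im and Larsen ask for which dimensions $g$ and which integral representations of $G$ the quotient contains a rational curve for every $A$ of dimension $g$. A necessary condition comes from the gonality. Voisin showed in \cite{Vo} that the least gonality of a curve on a very general $A$ tends to infinity with $g$, and Martin proved in \cite{Ma} that it is at least $\frac 23 g+1$. This gives a linear lower bound for $|G|$. We prove an exponential one.

\vskip 3mm
\begin{thm}\label{main}
Let $A$ be a very general ppav of dimension $g$ and let $C\lra \PP^1$ be a Galois covering with group $G$. If there is a non-constant map $C\lra A$, then
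\[
|G|\ge 2^{g/5}.
\]
Moreover, for every $\epsilon>0$ there is a constant $c_\epsilon$, depending only on $\epsilon$, such that $g\le (1+\epsilon)\log_2|G|+c_\epsilon$.
\end{thm}

Nothing is assumed on the genus of $C$, on the number of branch points or on the structure of $G$. By passing to the Galois closure, the same bounds hold for the monodromy group of any non-constant rational function on any curve in $A$. They also hold for any polarization type, since the statement is invariant under isogenies. For the question of Im and Larsen we obtain:

\begin{cor}\label{quotients}
Let $A$ be a very general ppav of dimension $g$, and let a finite group $G$ act on an abelian variety $X$ isogenous to a power of $A$. If $X/G$ contains a rational curve, then $|G|$ satisfies the inequalities of Theorem \ref{main}.
\end{cor}

The method also bounds the degree of a covering which is not Galois, in terms of the indecomposable coverings into which it factors.

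\vskip 3mm
\begin{thm}\label{towers}
Let $A$ be a very general ppav of dimension $g$, let $D\lra A$ be a non-constant map from a curve and let $\pi:D\lra \PP^1$ have degree $k$. Write $\pi$ as a composition of indecomposable coverings, with monodromy groups $\Pi_1,\dots,\Pi_s$. Then
\[
g\le 5\log_2k\cdot \sum_{i=1}^s\log_2|\Pi_i|.
\]
Furthermore:
\begin{enumerate}[(i)]
\item if $\pi$ is a composition of $s$ double coverings, then $g\le s^2+4s$;
\item if the monodromy group of $\pi$ is solvable, then $k\ge 2^{\sqrt{g/17}}$;
\item if $m\ge 4$ and the alternating group of degree $m+1$ is not a subquotient of the monodromy group of $\pi$, then $g\le 5(m+\log_2k)(\log_2k)^2$.
\end{enumerate}
\end{thm}

Part (ii) is in the spirit of Zariski's problem on curves dominated by solvable coverings of the line (see \cite{PS}). Part (iii) says that a pencil of degree polynomial in $g$ must involve an alternating group of degree at least a constant times $g/(\log g)^2$. We have not been able to exclude such pencils. When the monodromy is the full symmetric group our inequalities are weaker than Martin's, so they do not improve the lower bound for the gonality itself. The obstacle is described in Remark \ref{obstacle}.

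\vskip 3mm
Finally we come back to the question of Naranjo and Pirola. Recall that a subvariety of $\mathcal A_g$ is Hodge generic if it contains a point with Mumford--Tate group $GSp_{2g}$. For Galois coverings the bound depends only logarithmically on the degree.

\vskip 3mm
\begin{thm}\label{loci}
Let $G$ be a finite group and let $\mathcal Y\subset \mathcal A_g$ be a closed irreducible Hodge generic subvariety. Suppose that a very general member of $\mathcal Y$ is dominated by the Jacobian of a Galois covering of $\PP^1$ with group $G$. Then
\[
\dim \mathcal Y< g\,(5\log_2|G|+1).
\]
\end{thm}

To prove Theorem \ref{main} we let $A$ degenerate completely, with periods tending to infinity at $g$ different speeds. The limit of $C$ gives a graph with a $G$-action whose edge lengths have different orders of magnitude. Deleting the edges of the $N$ largest orders breaks the graph into blocks, and some of these blocks carry the same structure in dimension $g-N$. The heart of the paper is a counting argument: for $N$ slightly larger than $\log_2 k$, where $k$ is the least index of a subgroup through whose quotient such a structure factors, these blocks cannot all sit at the same point of the limit torus. It follows that one of them has a stabilizer of index at least $k$, and we conclude by induction.

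The comparison of limits of Jacobians with limits of their quotients is in the tradition of \cite{BP} and \cite[Section 2]{NP}, and induction on the dimension by specialization is the method of \cite{Pi}, \cite{Vo} and \cite{Ma}. Our graphs are tropical curves in tropical abelian varieties (see \cite{MZ}). Tropical period matrices with independent entries occur in an approach of Kontsevich to the Hodge conjecture (see \cite{Zh}), and graphs with lengths of several orders of magnitude are studied in \cite{AN}. The closest work is that of Engel, de Gaay Fortman and Schreieder \cite{EGFS}, who use the monodromy of degenerations in several parameters to constrain the cohomology classes of curves. From it Engel and Schreieder deduce in \cite{ES} an exponential lower bound for the degree of a curve with respect to the polarization. That degree plays no role here.

\vskip 3mm
Section 2 translates the problem into one about graphs, and Section 3 contains the counting argument. Theorems \ref{main} and \ref{towers} and Corollary \ref{quotients} are proved in Section 4. In Section 5 we deduce Theorem \ref{loci} with the help of the Ax--Schanuel theorem.

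\vskip 3mm
All varieties are complex. Curves are smooth, projective and connected unless they are said to be stable or are given as subvarieties. A \emph{$G$-covering} is a curve $C$ with a faithful action of $G$ such that $C/G\cong\PP^1$. ``Very general'' means outside a countable union of proper closed subvarieties.

\vskip 5mm
\section{Degenerations and flows on graphs}

Let $R$ be a totally ordered $\Q$-vector space. A subspace $R'$ is \emph{convex} if $0\le a\le b$ and $b\in R'$ imply $a\in R'$. In that case a sum of non-negative elements belongs to $R'$ only if every summand does.

\begin{defn}
A \emph{layered matrix} of size $d\ge1$ is a symmetric $d\times d$ matrix $P$ with entries in $R$, together with convex subspaces $R=R_0\supset R_1\supset\dots\supset R_d$, such that for every $l$ the elements $P_{1l},\dots,P_{ll}$ lie in $R_{l-1}$ and are linearly independent modulo $R_l$. We put $\Lambda=P\cdot\Q^d\subset R^d$.
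\end{defn}

The whole $l$-th column of $P$ lies in $R_{l-1}$. For $\lambda\in\Q^d$ we have
\begin{equation}\label{column}
(P\lambda)_l\equiv \sum_{j\le l}P_{jl}\lambda_j \pmod{R_l},
\end{equation}
and this vanishes modulo $R_l$ only if $\lambda_1=\dots=\lambda_l=0$. In particular an element of $\Lambda$ whose last coordinate is zero is itself zero.

\begin{lem}\label{scalar}
Let $P_{[l]}$ be the upper left $l\times l$ corner of $P$ and let $B$ be a rational $l\times l$ matrix. If $P_{[l]}B$ is symmetric modulo $R_l$, then $B$ is scalar.
\end{lem}

\begin{proof}
The elements $P_{ij}$ with $i\le j\le l$ are linearly independent modulo $R_l$. For $i\ne j$, compare the coefficients of $P_{ii}$ and of $P_{ij}$ in the congruence $\sum_cP_{ic}B_{cj}\equiv\sum_cP_{jc}B_{ci}$. We get $B_{ij}=0$ and $B_{jj}=B_{ii}$.
\end{proof}

In what follows a \emph{graph} is a finite connected graph $\Gamma$ with a length $\ell_e\in R$, $\ell_e>0$, attached to each edge.

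\begin{defn}
A \emph{flow} on $\Gamma$, relative to $P$, assigns to each oriented edge $e$ a vector $v_e=(v_e^1,\dots,v_e^d)\in\Q^d$, changing sign with the orientation, in such a way that:
\begin{enumerate}[(a)]
\item the vectors of the edges leaving any vertex add up to zero;
\item the displacement $\sum\ell_ev_e$ along any closed path belongs to $\Lambda$.
\end{enumerate}
\end{defn}

Flows form a $\Q$-vector space. A flow has a \emph{position function} $x$ from the vertices of $\Gamma$ to the $\Q$-vector space $R^d/\Lambda$, unique up to a constant, whose increment along $e$ is $\ell_ev_e$.

For $0\le l<d$, an \emph{$l$-block} is a connected component of the subgraph formed by all the vertices and by the edges with $\ell_e\in R_l$. Given a flow $v$, an $l$-block is \emph{active} if the truncation $v^{>l}=(v^{l+1},\dots,v^d)$ does not vanish identically on it.

\begin{lem}\label{basic}
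Let $v$ be a non-zero flow.
\begin{enumerate}[(a)]
\item If $v_e^l\ne0$, then $\ell_e\in R_{l-1}$.
\item For each $1\le l\le d$ there is an edge with $v_e^l\neq0$ and $\ell_e\notin R_l$.
\item On any $l$-block, $v^{>l}$ is a flow relative to the lower right corner of $P$ of size $d-l$, layered by $R_l\supset\dots\supset R_d$.
\item For $l\le l'<d$, an $l$-block is active if and only if it contains an active $l'$-block.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the symmetric matrix $S=\sum_e\ell_ev_ev_e^t$. Each $v^l$ is a rational $1$-cycle, and its displacement is the $l$-th column of $S$. Thus $S=PB$ with $B$ rational, and $S=\mu P$ with $\mu\in\Q$ by Lemma \ref{scalar}. The trace of $S$ is positive, so $\mu\ne0$. Therefore $\sum_e\ell_e(v_e^l)^2=\mu P_{ll}$ lies in $R_{l-1}\setminus R_l$, which gives (a) and (b).

By (a), $v^{>l}$ vanishes on the edges outside the $l$-blocks, so it is balanced on each block. A closed path in an $l$-block has displacement $P\lambda\in R_l^d$, and \eqref{column} gives $\lambda_1=\dots=\lambda_l=0$. This proves (c). By (b) and (c), a block is active if and only if it contains an edge with $v_e^d\ne0$. Such an edge has length in $R_{d-1}$, and (d) follows.
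\end{proof}

Let $G$ be a finite group. By a \emph{$G$-graph} we mean a graph $\Gamma$ with an action of $G$, not necessarily faithful, which preserves the lengths and reverses no edge, and such that $\Gamma/G$ is a tree. Since $H_1(\Gamma,\Q)^G=H_1(\Gamma/G,\Q)=0$, every $G$-invariant flow on a $G$-graph is zero.

\begin{rem}\label{families}
Fix a subgroup $H\subset G$, and consider the triples formed by a $G$-covering $C$, a ppav $A$ of dimension $g$ with a level $3$ structure, and a surjective $H$-invariant homomorphism $JC\lra A$. By the theory of Hilbert schemes they fit into countably many families
\[
\mathcal C\lra\mathcal U,\qquad f:\mathcal{JC}\lra\mathcal A
\]
over irreducible quasi-projective varieties $\mathcal U$. We say that $(G,H)$ \emph{dominates} $\mathcal A_g$ if the moduli map $\mathcal U\lra\mathcal A_g$ is dominant for one of them. There are countably many pairs $(G,H)$, and a very general ppav is simple. Hence, if a very general $A$ receives a non-constant map from $C/H$ for some $G$-covering $C$, then $(G,H)$ dominates $\mathcal A_g$.
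\end{rem}

\begin{prop}\label{degeneration}
Let $g\ge2$ and suppose that $(G,H)$ dominates $\mathcal A_g$. Then there is a $G$-graph carrying a non-zero $H$-invariant flow relative to a layered matrix of size $g$.
\end{prop}

\begin{proof}
\textbf{Step 1: the degeneration.} Take a dominant family as in Remark \ref{families}, and let $\mathcal A^*$ be the Satake compactification of the moduli space with level $3$ structure. After replacing $\mathcal U$ by an open subset of an alteration, we may suppose that $\mathcal U$ is open in a smooth projective variety $\overline{\mathcal U}$ which maps to $\mathcal A^*$ and over which $\mathcal C$ extends to a stable curve (see \cite[2.24]{dJ}). The action of $G$ extends too, because the automorphism scheme of a stable curve is finite over the base (see \cite[Theorem 1.11]{DM}).

Let $\mathbf e_1,\dots,\mathbf e_g$ be the standard basis of $\Q^g$. Put $B_{ll}=\mathbf e_l\mathbf e_l^t$ and $B_{jl}=(\mathbf e_j+\mathbf e_l)(\mathbf e_j+\mathbf e_l)^t$ for $j<l$. On the unit polydisc $\Delta^n$, $n=g(g+1)/2$, we use coordinates $t_{jl}$ with $j\le l$. The period matrix
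\[
\tau=\frac{3}{2\pi i}\sum_{j\le l}B_{jl}\log t_{jl}
\]
defines an open holomorphic map from $(\Delta^*)^n$ to the moduli space with level $3$ structure. By Borel's extension theorem \cite{Bo} it extends to $\Delta^n\lra\mathcal A^*$. The fibre product $\Delta^n\times_{\mathcal A^*}\overline{\mathcal U}$ is proper over $\Delta^n$, and one of its components maps onto $\Delta^n$ and meets the preimage of $\mathcal U$. Resolving the singularities of this component, and shrinking the polydisc if necessary, we get a complex manifold $Z$ with a proper surjective map to $\Delta^n$ and a map to $\overline{\mathcal U}$. We can arrange that the preimage $Z^0$ of $(\Delta^*)^n\times\mathcal U$ is the complement of a normal crossing divisor.

\vskip 2mm
\textbf{Step 2: the layered matrix.} Choose positive real numbers $b_1,\dots,b_g$ linearly independent over $\Q$. The image of $Z^0$ is dense in $\Delta^n$, so for all large integers $\nu$ there are points $z_\nu\in Z^0$ with
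\[
-\log|t_{jl}(z_\nu)|=b_j\,\nu^{\,g+1-l}+O(1)\qquad (j\le l).
\]
Fix a non-principal ultrafilter on $\mathbb N$. By properness $z_\nu$ converges along it to a point $z\in Z$ over the origin. Let $R$ be the space of real sequences modulo those which are bounded along the ultrafilter. It is totally ordered, the positive classes being those which tend to $+\infty$. We put $R_0=R$, and for $1\le l\le g$ we let $R_l$ consist of the classes which are $O(\nu^{g-l})$ along the ultrafilter. These subspaces are convex. Let $a_{jl}$ be the class of $b_j\nu^{g+1-l}$ and set
\[
P=3\sum_{j\le l}a_{jl}B_{jl}.
\]
Then $P_{jl}=3a_{jl}$ for $j<l$, and $P_{ll}\equiv3(a_{1l}+\dots+a_{ll})$ modulo $R_l$. Hence $P$ is layered.

Let $s_1\cdots s_r=0$ be the equation of $Z\setminus Z^0$ in local coordinates centered at $z$, and let $y_\alpha\in R$ be the class of $-\log|s_\alpha(z_\nu)|$. We have $y_\alpha>0$. Each $t_{jl}$ is a unit times a monomial $\prod_\alpha s_\alpha^{m_{jl\alpha}}$, so $a_{jl}=\sum_\alpha m_{jl\alpha}y_\alpha$. Let $C$ and $A$ be the fibres over a point of $Z^0$ close to $z$. The monodromy around $s_\alpha=0$ acts on $H_1(A,\Q)=\Q^g\oplus\Q^g$ by
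\[
(u,w)\longmapsto(u+P_\alpha w,\,w),\qquad\text{where } P_\alpha=3\sum_{j\le l} m_{jl\alpha}B_{jl}.
\]
Note that $\sum_\alpha y_\alpha P_\alpha=P$.

\vskip 2mm
\textbf{Step 3: the flow.} Let $\Gamma$ be the dual graph of the stable curve over $z$. Near the node $e$ the family has an equation $\xi\eta=\prod_\alpha s_\alpha^{n_{e\alpha}}$, with non-negative exponents which are not all zero. We set $\ell_e=\sum_\alpha n_{e\alpha}y_\alpha$. These lengths are positive and $G$-invariant.

Each oriented edge has a vanishing cycle $\delta_e\in H_1(C,\Q)$, and the $\delta_e$ of the edges leaving a vertex add up to zero. There is a $G$-equivariant surjection $H_1(C,\Q)\lra H_1(\Gamma,\Q)$, $\gamma\mapsto(\gamma_e)$. With a suitable sign convention, the Picard--Lefschetz formula for the monodromy $T_\alpha$ around $s_\alpha=0$ reads
\[
(T_\alpha-1)\gamma=\sum_en_{e\alpha}\gamma_e\delta_e
\]
(see \cite[Chapter X, Section 9]{ACG}). The span of the $\delta_e$ is a quotient of $H^1(\Gamma,\Q)$, and the form $\sum_{e,\alpha}n_{e\alpha}\gamma_e^2$ is positive definite on $H_1(\Gamma,\Q)$. Therefore this span is the image of $\sum_\alpha(T_\alpha-1)$. Since $f_*$ commutes with the monodromy, it follows that $f_*\delta_e=(v_e,0)$ for some $v_e\in\Q^g$.

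The vectors $v_e$ are balanced at the vertices and $H$-invariant. If $f_*\gamma=(u,w)$, then $\sum_en_{e\alpha}\gamma_ev_e=P_\alpha w$ for all $\alpha$, and so
\[
\sum_e\gamma_e\ell_ev_e=Pw.
\]
Thus $v$ is a flow. It is not zero because $f_*$ is surjective. Finally we subdivide every edge at its midpoint, so that $G$ reverses no edge. Then $H_1(\Gamma/G,\Q)=H_1(\Gamma,\Q)^G$ is a quotient of $H_1(C,\Q)^G=0$, and $\Gamma/G$ is a tree.
\end{proof}

\vskip 5mm
\section{Pinned flows}

No group intervenes in this section. We fix a non-zero flow $v$ on a graph $\Gamma$, relative to a layered matrix $P$ of size $d$.

\begin{defn}
Let $1\le N<d$. The flow $v$ is \emph{pinned at level $N$} if all the vertices of all the active $N$-blocks have the same position in $R^d/(\Lambda+R_N^d)$.
\end{defn}

\emph{Throughout the section we assume that $v$ is pinned at level $N$}, and we normalize the position function so that the common position is zero. A vertex is \emph{$l$-anchored} if it lies in an active $l$-block. By Lemma \ref{basic}(d),
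\begin{equation}\label{anchored}
x(p)\in\Lambda+R_l^d\qquad\text{for every $l$-anchored vertex $p$ and every $l\le N$.}
\end{equation}
If $K$ is an active $L$-block with $L<N$, the flow $v^{>L}$ on $K$ is pinned at level $N-L$. Indeed, a path in $K$ between two active $N$-blocks has a displacement which lies in $R_L^d$ and is congruent to some $P\lambda$ modulo $R_N^d$, and then $\lambda_1=\dots=\lambda_L=0$ by \eqref{column}.

\vskip 3mm
We need names for the pieces of $\Gamma$ which join the active blocks. Let $E_l$ be the set of edges not contained in an active $l$-block, so that $\emptyset=E_0\subset E_1\subset\dots\subset E_N$. For $1\le l\le N$, consider on $E_l$ the equivalence relation generated by having a common vertex which is not $l$-anchored. Its classes are the \emph{$l$-cells}. The same construction applied to the set $E_l\setminus E_{l-1}$ gives the \emph{$l$-bridges}.

We regard an $l$-cell or an $l$-bridge as an abstract connected graph mapping to $\Gamma$. Its \emph{inner vertices} are the ends of its edges which are not $l$-anchored. Each end of an edge lying at an $l$-anchored vertex becomes a separate vertex of valence one, called a \emph{foot}. The following properties will be used repeatedly.

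\begin{enumerate}[(P1)]
\item On $E_l$ we have $v^{>l}=0$, by Lemma \ref{basic}(a). So a closed path in an $l$-cell or an $l$-bridge has a displacement with last coordinate zero, hence no displacement at all. Thus $x$ lifts on it to a function $(x^1,\dots,x^d)$ with values in $R^d$, which we also denote by $x$, and $x^{>l}$ is constant.

\item Once the lift is chosen, let $p$ be an $i$-anchored vertex of the cell or bridge, with $i\le l$. By \eqref{anchored} and \eqref{column} there is a unique $\lambda\in\Q^i\subset\Q^d$ with $x(p)\equiv P\lambda$ modulo $R_i^d$. We call it the \emph{$i$-label} of $p$.

\item All the edges of $\Gamma$ at an inner vertex of an $l$-cell belong to the cell. An $l$-bridge lies in an active $(l-1)$-block, and the edges at one of its inner vertices which do not belong to it have $\ell_e\notin R_{l-1}$, hence $v_e^l=0$. So $v^l$ is balanced at the inner vertices of the bridge.

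\item An $l$-bridge has at least one foot, since the $(l-1)$-block containing it is connected and has an $l$-anchored vertex. The function $x^l$ attains its maximum and its minimum on the bridge at feet. Indeed, if an extremum is attained at an inner vertex, then by (P3) and the positivity of the lengths it is attained at all the neighbours of that vertex.
\end{enumerate}

For a vertex $p$ of a given cell or bridge, let $F(p)\in\Q^d$ be the sum of the $v_e$ over its edges oriented towards $p$. Summation by parts gives
\begin{equation}\label{parts}
\sum_e\ell_ev_e^iv_e^j=\sum_px^i(p)F^j(p),
\end{equation}
where the sums run over the edges and the vertices of the cell or bridge.

An $l$-cell is \emph{loaded} if it has an edge with $v_e\ne0$ and $\ell_e\notin R_l$.

\begin{lem}\label{loaded}
For each $1\le i\le l$, a loaded $l$-cell has an edge with $v_e^i\ne0$ and $\ell_e\notin R_i$.
\end{lem}

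\begin{proof}
Let $S$ be the symmetric $l\times l$ matrix with entries \eqref{parts}. By (P3) only the feet contribute to the right hand side. If $\lambda(p)$ denotes the $l$-label of a foot, then $S\equiv P_{[l]}\sum_p\lambda(p)F(p)^t$ modulo $R_l$. Lemma \ref{scalar} gives $S\equiv\mu P_{[l]}$, and $\mu\ne0$ because the trace of $S$ is not in $R_l$. Hence $S_{ii}\notin R_i$.
\end{proof}

The next lemma is the source of the exponential.

\begin{lem}\label{feet}
Let $1\le L\le N$. The feet of a loaded $L$-cell have at least $2^{L-1}+1$ different $L$-labels.
\end{lem}

\begin{proof}
Let $W$ be the cell, and fix a lift $x$ on it. For $l\le L$, an $l$-bridge with one edge in $W$ has all its edges in $W$, so it maps to $W$ and inherits the lift. We prove the following statement by induction on $l$. The case $l=L$ is the lemma.

\vskip 2mm
\textbf{Claim:} There are $2^{l-1}+1$ vertices of $W$ which are $l$-anchored, have different $l$-labels and have the same $x^{>l}$.
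\vskip 2mm

By Lemma \ref{loaded}, $W$ has an edge with $v_e^1\ne0$ and $\ell_e\notin R_1$. On the $1$-bridge containing it, $x^1$ is not constant modulo $R_1$. By (P4) this bridge has two feet with different $1$-labels, and by (P1) they have the same $x^{>1}$. This is the case $l=1$.

Now let $l\ge2$ and take the vertices provided by the case $l-1$. We call one of them, say $p$ with $(l-1)$-label $\lambda$, \emph{exceptional} if
\[
x^l(p)\in\sum_{j<l}P_{jl}\lambda_j+\Q P_{ll}+R_l.
\]
These vertices have the same $x^l$ and different labels, and $P_{1l},\dots,P_{ll}$ are independent modulo $R_l$. So at most one of them is exceptional.

If $p$ is $l$-anchored, its $l$-label extends $\lambda$ and $p$ is exceptional. In this case we keep $p$. Otherwise $p$ is an inner vertex of an $l$-bridge, and we replace it by the feet of that bridge. They have the same $x^{>l}$ as $p$. Their $l$-labels extend $\lambda$, because all the lengths in the bridge lie in $R_{l-1}$. If these labels are all equal, then (P4) and the convexity of $R_l$ show that $p$ is exceptional.

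So each of the $2^{l-2}+1$ labels has at least one extension among the new vertices, and all but at most one have at least two. We obtain $2(2^{l-2}+1)-1=2^{l-1}+1$ labels, as required.
\end{proof}

Next we show that many loaded cells are attached to each active block. To tell them apart we define the \emph{$l$-value} of a vertex as the class of $x^{>l}$ in the quotient of $R^{d-l}$ by the projection of $\Lambda$. It is constant on $l$-cells, on $l$-bridges and on inactive $l$-blocks, and it is determined by the $(l-1)$-value.

\begin{lem}\label{branching}
Let $0\le a<l\le N$, and let $W$ be an $l$-bridge having an edge with $v_e^l\ne0$ and $\ell_e\notin R_l$. Then $W$ has $l-1-a$ inner vertices with different $(l-1)$-values, each of which is an end of an edge $e'$ of $\Gamma$ with $v_{e'}^{>a}\ne0$ and $\ell_{e'}\notin R_{l-1}$.
\end{lem}

\begin{proof}
The bridge lies in an active $(l-1)$-block, so by \eqref{anchored} we can choose the lift $x$ with values in $R_{l-1}^d$. The $l$-label of a foot $p$ then has the form $(0,\dots,0,c_p)$. Put $\mu=\sum c_pF^l(p)$, the sum being over the feet. Since $F^l$ vanishes at the inner vertices, \eqref{parts} gives
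\[
\sum_e\ell_ev_e^jv_e^l\equiv\mu P_{jl}\pmod{R_l}\qquad\text{for all } j\le l.
\]
The case $j=l$ shows that $\mu\ne0$. Applying \eqref{parts} with the two indices exchanged, we find
\[
\mu P_{jl}\equiv\sum_{p\text{ inner}}x^l(p)F^j(p)\pmod{\Q P_{ll}+R_l}.
\]
Let $I$ be the set of inner vertices with $F^j(p)\ne0$ for some $a<j<l$. The elements $P_{jl}$ with $a<j<l$ are independent modulo $\Q P_{ll}+R_l$. Hence $x^l$ takes at least $l-1-a$ values on $I$.

Two vertices of $W$ with different $x^l$ have different $(l-1)$-values, because they have the same $x^d$ and the only element of $\Lambda$ with last coordinate zero is $0$. Finally, if $p\in I$ and $F^j(p)\ne0$, the balancing condition in $\Gamma$ provides an edge $e'$ at $p$, not in $W$, with $v_{e'}^j\ne0$. By (P3), $\ell_{e'}\notin R_{l-1}$.
\end{proof}

\begin{lem}\label{cells}
Write $N=L+M$ with $L,M\ge1$, and let $K$ be an active $L$-block. The loaded $L$-cells with a foot in $K$ have at least $L\cdot(M-1)!$ different $L$-values.
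\end{lem}

\begin{proof}
Let $L<l\le N$. An edge of $K$ with $v_e^l\ne0$ and $\ell_e\notin R_l$ belongs to an $l$-bridge contained in $K$. Let $Y_l$ be the set of $l$-values of these bridges. It is not empty, by Lemma \ref{basic}(b) applied to $v^{>L}$ on $K$.

Suppose $l\ge L+2$ and let $y\in Y_l$. Lemma \ref{branching} with $a=L$ gives $l-1-L$ vertices of $K$ with different $(l-1)$-values, all with $l$-value $y$. Each is an end of an edge $e'$ with $v_{e'}^{>L}\ne0$ and $\ell_{e'}\notin R_{l-1}$. By Lemma \ref{basic}(a), $e'$ is an edge of $K$. So it lies in a loaded $(l-1-L)$-cell of the pinned flow $v^{>L}$ on $K$. The $(l-1)$-value is constant on that cell, since $v^{>l-1}$ vanishes on it, and by Lemma \ref{loaded} the cell has an edge with $v_e^{l-1}\ne0$ and $\ell_e\notin R_{l-1}$. Thus our $l-1-L$ values belong to $Y_{l-1}$, and
\[
|Y_{l-1}|\ge(l-1-L)\,|Y_l|.
\]
It follows that $|Y_{L+1}|\ge(M-1)!$.

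We use Lemma \ref{branching} once more, with $l=L+1$ and $a=0$. It gives $L\,|Y_{L+1}|$ vertices of $K$ with different $L$-values, each of which is an end of an edge $e'$ with $v_{e'}\neq0$ and $\ell_{e'}\notin R_L$. The $L$-cell of such an edge is loaded and has a foot at that vertex.
\end{proof}

\vskip 5mm
\section{Abelian varieties dominated by coverings of the line}

We now bring in the group. For an integer $k\ge2$ put $L(k)=\lceil\log_2k\rceil+1$, let $M(k)$ be the least positive integer with $L(k)\,(M(k)-1)!\ge2k$, and set
\[
N(k)=L(k)+M(k).
\]
Since $L\cdot L!\ge2^L$ for $L\ge2$, we have $M(k)\le L(k)+1$. Also $M(k)=o(\log k)$. Therefore
\begin{equation}\label{Nk}
N(k)\le2\lceil\log_2k\rceil+3\le5\log_2k,\qquad N(k)=(1+o(1))\log_2k.
\end{equation}
The second inequality is checked directly for $k=2,3$, and for $k\ge4$ it follows from $5\le3\log_2k$.

\begin{prop}\label{notpinned}
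Let $v$ be a non-zero flow on a $G$-graph $\Gamma$, relative to a layered matrix of size $d$. Suppose that $v$ is invariant under a subgroup $H$ of index $k$, so that $k\ge2$. If $d>N(k)$, then $v$ is not pinned at level $N(k)$.
\end{prop}

\begin{proof}
Suppose that it is, and write $L=L(k)$, $M=M(k)$. For $h\in H$ the function $x\circ h-x$ is constant, and the constant is zero because $h$ has finite order. So $H$ preserves the $L$-values. It also permutes the active $L$-blocks and the $L$-cells. If $h$ sends a foot of an $L$-cell $W$ to another foot of $W$, then $hW=W$, and by the same reasoning $h$ preserves the lift of $x$ on $W$. Hence Lemma \ref{feet} gives:

\begin{itemize}
\item[$(*)$] the feet of a loaded $L$-cell meet at least $2^{L-1}+1>k$ orbits of $H$.
\end{itemize}

Let $\mathcal T$ be the tree obtained from $\Gamma/G$ by contracting the images of the edges with length in $R_L$. Its vertices are the $G$-orbits of $L$-blocks, and its edges are the $G$-orbits of edges with length outside $R_L$. Each $G$-orbit is a union of at most $k$ orbits of $H$. Let $t_0$ be a vertex of $\mathcal T$ lying under an active $L$-block, and among all such vertices let $t$ be one at maximal distance from $t_0$. If $t\ne t_0$, let $\varepsilon$ be the edge at $t$ which points towards $t_0$. If $t=t_0$, the conditions involving $\varepsilon$ below are to be omitted. Fix an active $L$-block $K$ over $t$.

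\vskip 2mm
\textbf{Claim:} A loaded $L$-cell $W$ with a foot in $K$ has an edge over $\varepsilon$ or an inner vertex over $t$.
\vskip 2mm

Assume that it has neither. The edge of $W$ at the given foot lies over an edge $\varepsilon'\ne\varepsilon$ of $\mathcal T$ at $t$. The edges of $W$ are linked through inner vertices, none of which lies over $t$. So all of $W$ lies over the branch of $\mathcal T$ which starts at $t$ with $\varepsilon'$. By the choice of $t$, no vertex of this branch other than $t$ lies under an active block. Hence every foot of $W$ is the end over $t$ of an edge over $\varepsilon'$. These ends form at most $k$ orbits of $H$, which contradicts $(*)$. The claim is proved.

There are at most $k$ orbits of edges over $\varepsilon$, and at most $k-1$ orbits of inactive $L$-blocks over $t$. By the claim, the loaded $L$-cells with a foot in $K$ have at most $2k-1$ different $L$-values. By Lemma \ref{cells} they have at least $L\cdot(M-1)!\ge2k$. This is a contradiction.
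\end{proof}

If $K$ is a block of a $G$-graph and $G_K$ is its stabilizer, then $K/G_K$ is a connected subgraph of $\Gamma/G$. So $K$ is a $G_K$-graph, and we can argue by induction on $d$. The inductive step is the following.

\begin{prop}\label{step}
Under the hypotheses of Proposition \ref{notpinned}, including $d>N(k)$, there is an active $N(k)$-block $K$ such that:
\begin{enumerate}[(a)]
\item $\Gamma$ carries a non-zero $G_K$-invariant flow, relative to the same matrix as $v$;
\item $[G_K:G_K\cap H]<k$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $N=N(k)$, and let $\bar x$ be the position function of $v$ with values in $R^d/(\Lambda+R_N^d)$. It is constant on each $N$-block. The flow $\sum_{\sigma\in G}v\circ\sigma$ is $G$-invariant, hence zero. So $\sum_{\sigma\in G}\bar x\circ\sigma$ is constant, and we normalize $\bar x$ so that this constant vanishes.

For an active $N$-block $K$, consider the $G_K$-invariant flow on $\Gamma$ given by
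\[
w_K=\sum_{\sigma\in G_K}v\circ\sigma.
\]
Suppose that $w_K=0$. Then $\sum_{\sigma\in G_K}\bar x\circ\sigma$ is constant, and by averaging over $G$ we see that it is zero. Evaluating on $K$, we get $\bar x=0$ on $K$. By Proposition \ref{notpinned} this cannot happen for all the active $N$-blocks. So $w_K\ne0$ for one of them, which gives (a). If (b) failed for this block we would have $HG_K=G$. Then $w_K$ would be a multiple of $\sum_{\sigma\in G}v\circ\sigma=0$, which is absurd.
\end{proof}

\begin{cor}\label{chain}
Let $v$ be a non-zero flow on a $G$-graph, relative to a layered matrix of size $d$ and invariant under a subgroup $H$. There are subgroups $G=G_0\supset G_1\supset\dots\supset G_n$ such that the indices $k_j=[G_j:G_j\cap H]$ satisfy
\[
k_0>k_1>\dots>k_n\ge2\qquad\text{and}\qquad d\le\sum_{j=0}^nN(k_j).
\]
\end{cor}

\begin{proof}
If $d\le N(k_0)$ we take $n=0$. Otherwise we take $K$ as in Proposition \ref{step} and put $G_1=G_K$. By Lemma \ref{basic}(c), $v^{>N(k_0)}$ is a non-zero $(G_1\cap H)$-invariant flow on the $G_1$-graph $K$, relative to a matrix of size $d-N(k_0)$. We conclude by induction on $d$.
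\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $|G|\ge 2$, the case $g=1$ is clear. Let $g\ge2$. Given $\epsilon>0$, use \eqref{Nk} to choose $k_\epsilon$ with $N(k)\le(1+\epsilon)\log_2k$ for all $k>k_\epsilon$, and put $c_\epsilon=\sum_{2\le k\le k_\epsilon}N(k)$. By Remark \ref{families} and Proposition \ref{degeneration} it is enough to prove the following: if a $G$-graph $\Gamma$ carries a non-zero flow relative to a layered matrix $P$ of size $d$, then
\begin{equation}\label{goal}
d\le5\log_2|G|\qquad\text{and}\qquad d\le(1+\epsilon)\log_2|G|+c_\epsilon.
\end{equation}

We use induction on $d$. Among all the non-zero flows on $\Gamma$ relative to $P$, choose $v$ whose stabilizer $H$ has the least index $k$. If $k\le k_\epsilon$, Corollary \ref{chain} gives $d\le c_\epsilon$. So in proving the second inequality we may assume $k>k_\epsilon$. If $d\le N(k)$, both inequalities follow from $k\le|G|$.

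Suppose that $d>N(k)$, and take $K$ as in Proposition \ref{step}. By part (a) and the minimality of $k$ we have $[G:G_K]\ge k$, that is,
\[
\log_2k+\log_2|G_K|\le\log_2|G|.
\]
The $G_K$-graph $K$ carries the non-zero flow $v^{>N(k)}$, so \eqref{goal} holds for $d-N(k)$ and $G_K$. Adding $N(k)\le5\log_2k$ in the first case and $N(k)\le(1+\epsilon)\log_2k$ in the second, we obtain \eqref{goal} for $d$ and $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quotients}]
Let $C$ be the normalization of a component of the preimage in $X$ of a rational curve. The quotient of $C$ by the stabilizer of that component is birational to the rational curve. So $C$ is a Galois covering of $\PP^1$ whose group is a subquotient of $G$. Composing $C\lra X$ with a suitable homomorphism $X\lra A$ we get a non-constant map, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{towers}]
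Since $k\ge2$, we may again assume $g\ge2$. Let $C\lra\PP^1$ be the Galois closure of $\pi$, with group $G$, and write $D=C/H$. The factorization of $\pi$ corresponds to a chain $G=H_0\supset H_1\supset\dots\supset H_s=H$, and $\Pi_i$ is the primitive group induced by $H_{i-1}$ on $H_{i-1}/H_i$. By Proposition \ref{degeneration} we can apply Corollary \ref{chain} with $d=g$ and $k_0=k$.

For a subgroup $G'\subset G$, let $\Pi_i(G')$ be the image of $G'\cap H_{i-1}$ in $\Pi_i$, and put $\Phi(G')=\prod_i|\Pi_i(G')|$. In the formula
\begin{equation}\label{product}
[G':G'\cap H]=\prod_{i=1}^s\,[G'\cap H_{i-1}:G'\cap H_i]
\end{equation}
the $i$-th factor is the size of the orbit of the coset $H_i$ under $\Pi_i(G')$. Since $k_{j+1}<k_j$, one of the inclusions $\Pi_i(G_{j+1})\subset\Pi_i(G_j)$ is strict, and so $\Phi(G_{j+1})\le\Phi(G_j)/2$. Moreover $\Phi(G_n)\ge k_n\ge2$. Thus $n+1\le\log_2\Phi(G)$, and
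\[
g\le(n+1)\cdot5\log_2k\le5\log_2k\cdot\sum_i\log_2|\Pi_i|.
\]

In case (i), \eqref{product} shows that the $k_j$ are distinct powers of $2$, none larger than $2^s$. By \eqref{Nk}, $g\le\sum_{a=1}^s(2a+3)=s^2+4s$.

Let $n_i$ be the degree of $\Pi_i$, so that $k=\prod_in_i$. A primitive solvable group of degree $n_i$ has order at most $n_i^{13/4}$, by the theorem of P\'alfy \cite{Pa} and Wolf \cite{Wo}. Hence in case (ii) we have $g\le\frac{65}4(\log_2k)^2$.

For (iii) we use Mar\'oti's theorem \cite[Theorem 1.1]{Mar}, according to which one of the following holds:
\begin{itemize}
\item $|\Pi_i|<n_i^{1+\log_2n_i}$;
\item $\Pi_i$ is a Mathieu group acting $4$-transitively on $n_i=11,12,23$ or $24$ points, so that $|\Pi_i|<n_i^7$;
\item $(\mathfrak A_u)^r\subset\Pi_i\subset\mathfrak S_u\wr\mathfrak S_r$, with $n_i=\binom uj^r$ for some $1\le j<u$.
\end{itemize}
In the last case our hypothesis gives $u\le m$. Since $u^r\le n_i$ and $r\le\log_2n_i$, we get $|\Pi_i|\le(u!)^r\,r!\le n_i^{m+\log_2n_i}$. This bound holds in the other two cases as well, because $m\ge4$. Therefore $\sum_i\log_2|\Pi_i|\le(m+\log_2k)\log_2k$, and (iii) follows.
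\end{proof}

\begin{rem}\label{obstacle}
Proposition \ref{step} divides the order of the group by a large factor, but it may lower the degree of the pencil by just one. This is the case when $G=\mathfrak S_k$ and $G_K$ is the stabilizer of a point. For this reason our argument gives no superlinear bound for the gonality of an arbitrary curve in $A$.
\end{rem}

\vskip 5mm
\section{Subvarieties of $\mathcal A_g$ dominated by Galois coverings}

It remains to prove Theorem \ref{loci}. The idea is that the members of a large Hodge generic subvariety have, among their isogeny factors, all the abelian varieties in an open subset of $\mathcal A_r$. This use of the Ax--Schanuel theorem is taken from \cite{KU} and \cite{GMST}, and we include the short argument.

Let $q:\mathbb H_g\lra\mathcal A_g$ be the uniformization by the Siegel space. We need the following special case of the theorem of Mok, Pila and Tsimerman.

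\begin{thm}[{\cite[Theorem 1.1]{MPT}}]\label{AS}
Let $\Omega\subset\mathbb H_g$ and $\mathcal Y\subset\mathcal A_g$ be irreducible algebraic subvarieties. If a component of $\Omega\cap q^{-1}(\mathcal Y)$ has dimension greater than $\dim\mathcal Y-\operatorname{codim}\Omega$, then its image is contained in a proper weakly special subvariety of $\mathcal A_g$.
\end{thm}

A weakly special subvariety is a fibre of a product decomposition of the smallest special subvariety containing it (see \cite[Theorem 4.3]{Mo}). Since the adjoint group of $GSp_{2g}$ is simple, a proper weakly special subvariety of positive dimension contains no point with Mumford--Tate group $GSp_{2g}$.

\begin{proof}[Proof of Theorem \ref{loci}]
Put $r=\lfloor5\log_2|G|\rfloor+1$ and suppose that $\dim\mathcal Y\ge gr$. Then $r\le g$, and $\dim\mathcal Y\ge c$, where
\[
c=\frac{r(r+1)}2+r(g-r).
\]
By Remark \ref{families}, the ppav dominated by the Jacobian of a $G$-covering form a countable union of constructible sets. So they include a non-empty Zariski open subset $\mathcal Y^0$ of $\mathcal Y$. Choose a small complex submanifold $Y\subset q^{-1}(\mathcal Y^0)$ of dimension $\dim\mathcal Y$. Since $\mathcal Y$ is Hodge generic, there is a point $\tau_0\in Y$ with Mumford--Tate group $GSp_{2g}$.

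For $\gamma\in Sp(2g,\mathbb R)$, taking the first $r$ rows of $\gamma\tau$ defines a holomorphic map
\[
\psi_\gamma:Y\lra\mathbb H_r\times\mathbb C^{r(g-r)}
\]
to a manifold of dimension $c$. Choose $\gamma_0$ with $\gamma_0\tau_0=iI_g$. The fibre of $\psi_{\gamma_0}$ through $\tau_0$ is the intersection of $Y$ with $\Omega=\gamma_0^{-1}(\{iI_r\}\times\mathbb H_{g-r})$, which is algebraic of codimension $c$. By Theorem \ref{AS} and the observation following it, this fibre has dimension exactly $\dim\mathcal Y-c$ at $\tau_0$. Hence there is a $c$-dimensional submanifold of $Y$ through $\tau_0$ on which $\tau_0$ is an isolated point of the fibre. The restriction of $\psi_{\gamma_0}$ to it has positive local degree at $\tau_0$. It follows that the image of $\psi_\gamma$ contains a neighbourhood of $(iI_r,0)$ for every $\gamma$ close enough to $\gamma_0$.

Take such a $\gamma$ in the dense subgroup $Sp(2g,\Q)$. For every $\tau'\in\mathbb H_r$ near $iI_r$ there is then a point $\tau\in Y$ such that $\gamma\tau$ is block diagonal with first block $\tau'$. The abelian variety with period matrix $\tau'$ is an isogeny factor of the one with period matrix $\tau$, so it is dominated by the Jacobian of a $G$-covering. This holds on an open subset of $\mathcal A_r$, which contains very general points. Theorem \ref{main} gives $r\le5\log_2|G|$, contrary to the choice of $r$. Therefore $\dim\mathcal Y<gr\le g\,(5\log_2|G|+1)$.
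\end{proof}

\begin{thebibliography}{GMST}

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba, P. Griffiths, \emph{Geometry of algebraic curves, Vol. II}, Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem[AN]{AN} O. Amini, N. Nicolussi, \emph{Moduli of hybrid curves II: Tropical and hybrid Laplacians}, arXiv:2203.12785.

\bibitem[Bo]{Bo} A. Borel, \emph{Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem}, J. Differential Geom. 6 (1972), 543--560.

\bibitem[BP]{BP} F. Bardelli, G.P. Pirola, \emph{Curves of genus $g$ lying on a $g$-dimensional Jacobian variety}, Invent. Math. 95 (1989), 263--276.

\bibitem[dJ]{dJ} A.J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem[DM]{DM} P. Deligne, D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

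\bibitem[EGFS]{EGFS} P. Engel, O. de Gaay Fortman, S. Schreieder, \emph{Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.

\bibitem[ES]{ES} P. Engel, S. Schreieder, \emph{On the degree of subvarieties on abelian varieties}, arXiv:2606.31894.

\bibitem[GMST]{GMST} S. Grushevsky, G. Mondello, R. Salvati Manni, J. Tsimerman, \emph{Compact subvarieties of the moduli space of complex abelian varieties}, arXiv:2404.06009.

\bibitem[IL1]{IL1} B.-H. Im, M. Larsen, \emph{Rational curves on quotients of abelian varieties by finite groups}, Math. Res. Lett. 22 (2015), 1145--1157.

\bibitem[IL2]{IL2} B.-H. Im, M. Larsen, \emph{Abelian varieties and finitely generated Galois groups}, arXiv:1902.04011.

\bibitem[KL]{KL} J. Koll\'ar, M. Larsen, \emph{Quotients of Calabi--Yau varieties}, in: Algebra, arithmetic, and geometry, Vol. II, Progr. Math. 270, Birkh\"auser, 2009, 179--211.

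\bibitem[KU]{KU} N. Khelifa, D. Urbanik, \emph{Existence and density of typical Hodge loci}, arXiv:2303.16179.

\bibitem[Ma]{Ma} O. Martin, \emph{On a conjecture of Voisin on the gonality of very general abelian varieties}, Adv. Math. 369 (2020), 107173.

\bibitem[Mar]{Mar} A. Mar\'oti, \emph{On the orders of primitive groups}, J. Algebra 258 (2002), 631--640.

\bibitem[Mo]{Mo} B. Moonen, \emph{Linearity properties of Shimura varieties. I}, J. Algebraic Geom. 7 (1998), 539--567.

\bibitem[MPT]{MPT} N. Mok, J. Pila, J. Tsimerman, \emph{Ax--Schanuel for Shimura varieties}, Ann. of Math. 189 (2019), 945--978.

\bibitem[MZ]{MZ} G. Mikhalkin, I. Zharkov, \emph{Tropical curves, their Jacobians and theta functions}, in: Curves and abelian varieties, Contemp. Math. 465, Amer. Math. Soc., 2008, 203--230.

\bibitem[NP]{NP} J.C. Naranjo, G.P. Pirola, \emph{Hyperelliptic Jacobians and isogenies}, Adv. Math. 335 (2018), 896--909.

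\bibitem[Pa]{Pa} P.P. P\'alfy, \emph{A polynomial bound for the orders of primitive solvable groups}, J. Algebra 77 (1982), 127--137.

\bibitem[Pi]{Pi} G.P. Pirola, \emph{Curves on generic Kummer varieties}, Duke Math. J. 59 (1989), 701--708.

\bibitem[PS]{PS} G.P. Pirola, E. Schlesinger, \emph{A curve algebraically but not rationally uniformized by radicals}, J. Algebra 289 (2005), 412--420.

\bibitem[Vo]{Vo} C. Voisin, \emph{Chow ring and gonality of general abelian varieties}, Ann. H. Lebesgue 1 (2018), 313--332.

\bibitem[Wo]{Wo} T.R. Wolf, \emph{Solvable and nilpotent subgroups of $GL(n,q^m)$}, Canad. J. Math. 34 (1982), 1097--1111.

\bibitem[Zh]{Zh} I. Zharkov, \emph{Tropical abelian varieties, Weil classes and the Hodge conjecture}, arXiv:2002.02347.

\end{thebibliography}

\end{document}
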